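\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\let\le\leqslant \let\ge\geqslant \let\epsilon\varepsilon \let\phi\varphi
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\makeatletter\let\c@equation\c@Thm\makeatother
\renewcommand{\theequation}{\theThm}
\newcommand{\BB}{\mathbb B}\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BK}{\mathbb K}\newcommand{\BN}{\mathbb N}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BT}{\mathbb T}\newcommand{\BZ}{\mathbb Z}
\newcommand{\Fp}{\mathfrak p}\newcommand{\UX}{\underline X}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\Rad}{Rad}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Strong Nullstellensatz\\ for Wiener Algebras on the Polydisc}
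\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink proved that a polynomial vanishing at the zeros of an ideal in the closed polydisc has a power in the $\ell_1$-closure of that ideal. We extend this from polynomials to power series, that is, to the Banach algebras themselves. If the $\ell_1$-norm is weighted by any positive power of the degree, the strong Nullstellensatz holds for every polynomial ideal, and no closure is needed. In the unweighted Wiener algebra it holds for the closure of every polynomial ideal whose zero set has dimension at most two, and hence for all polynomial ideals in at most three variables. It follows that real algebraic curves and surfaces in a torus of any dimension are sets of weak spectral synthesis.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Background:}
Write $\BB$ for the closed unit disc, $\BT$ for the unit circle, and $\BC[\UX]:=\BC[X_1,\dots,X_n]$. For $\alpha\ge0$ let $A_\alpha$ be the Banach algebra of power series $g=\sum_{k\in\BN^n}a_kX^k$ with
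$$\|g\|_\alpha\ :=\ \sum_k|a_k|\,(1+|k|)^\alpha\ <\ \infty .$$
The Wiener algebra $A:=A_0$ is the completion of $\BC[\UX]$ for the $\ell_1$-norm $\|\ \|:=\|\ \|_0$. For an ideal $I\subset\BC[\UX]$ let $M(I)$ be its zero set in $\BB^n$, and put
$$I_\alpha(M(I))\ :=\ \{g\in A_\alpha\mid g=0\text{ on }M(I)\}.$$

Pink \cite{Pink} asked whether the strong Nullstellensatz, which fails for general Banach algebras, holds for those that arise naturally. His main result \cite[Thm.\,1.7]{Pink} says that every \emph{polynomial} vanishing on $M(I)$ has a power in the $\ell_1$-closure of $I$. As he points out, this is a partial answer. The statement for the Banach algebra $A/\overline{IA}$ concerns all $g\in I_0(M(I))$. It does not follow by density, because polynomials approximating $g$ need not vanish on $M(I)$.

For homogeneous ideals one can split $g$ into homogeneous parts; see Davidson-Ramsey-Shalit \cite{DRS} for a Nullstellensatz of this kind on the ball. Chen-Guo-Wang \cite{CGW} recently proved the topological Nullstellensatz in the Hardy space of the polydisc, using division of smooth functions that are flat on the zero set. In $A$ there is no smoothness to use, and the question contains that of \emph{weak spectral synthesis} (Warner \cite{Warner}) for real algebraic sets. This property is known for hypersurfaces with nonvanishing curvature by Domar \cite{Domar}, and with constant relative nullity by M\"uller \cite{Mueller}, under suitable conditions at the boundary. I know of no general result for surfaces of higher codimension.

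\medskip
{\bf Results of this article:}
For positive weights the answer is complete.

\begin{Thm}\label{T1}
For any ideal $I\subset\BC[\UX]$ and any $\alpha>0$ we have
$$I_\alpha(M(I))\ =\ \Rad(IA_\alpha).$$
More precisely, there is a constant $c(I)$ such that $g^N\in IA_\alpha$ for all $g\in I_\alpha(M(I))$ and all $N\ge c(I)(\alpha+\alpha^{-1})$.
\end{Thm}

Taking $g$ to be a polynomial recovers Pink's theorem. The order $\alpha^{-1}$ for $\alpha\to0$ is optimal, and for $\alpha=0$ a closure is indispensable (Example \ref{E1}). Our main result treats that endpoint.

\begin{Thm}\label{T2}
Let $I\subset\BC[\UX]$ be an ideal such that the Zariski closure of $M(I)$ has dimension $\le2$. Then
$$I_0(M(I))\ =\ \Rad(\overline{IA}),$$
and there is one $N$ such that $g^N\in\overline{IA}$ for all $g\in I_0(M(I))$.
\end{Thm}

Here the number of variables is arbitrary. The zero ideal being trivial, we obtain in particular:

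\begin{Cor}\label{C1}
For $n\le3$ the strong Nullstellensatz holds in $A/\overline{IA}$ for every ideal $I\subset\BC[\UX]$.
\end{Cor}

Let $A(\BT^n)$ be the algebra of absolutely convergent Fourier series.

\begin{Cor}\label{C2}
For any real algebraic subset $E\subset\BT^n$ of dimension $\le2$ there exists $N$ such that, for every $g\in A(\BT^n)$ vanishing on $E$, the power $g^N$ is a limit in $A(\BT^n)$ of functions vanishing near $E$.
\end{Cor}

One would like to have Theorem \ref{T2} without the condition on the dimension. I can neither prove nor disprove this. It would give Corollary \ref{C2} for all real algebraic sets. Our proof uses the condition in the summation (\ref{sum}), in Step 5 after it, and in the choice of the symbol (\ref{symbol}).

\medskip
{\bf Methods:}
Section \ref{Div} combines the trick of Rabinowitsch \cite{Rab} with Skoda's theorem. It shows that a bounded polynomial of degree $R$ which is $O(R^{-\delta})$ on $M(I)$ has a fixed power close to $I$. Theorem \ref{T1} follows by truncating $g$.

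For $\alpha=0$ the truncations need not be small enough on $M(I)$. Instead we smooth $g$ along real pieces of $M(I)$, following the idea of Domar \cite{Domar}. The result is zero, and the task is to imitate the smoothing of each monomial by a polynomial of bounded norm. After preparations in Section \ref{Cells}, we show in Section \ref{Trans} that near a generic point, translations along the piece are imitated by changes of the exponent, up to Lipschitz coefficients. This uses derivations of $\BR$ acting on a field of power series. Such fields were used for Lipschitz stratifications by Halupczok-Yin \cite{HY}. In Section \ref{Smooth} the Lipschitz coefficients are estimated as in Bernstein's theorem on absolute convergence. Section \ref{Main} proves Theorem \ref{T2} by induction on the dimension, and Section \ref{Exs} gives examples.

\section{Preliminaries from analysis}

\begin{Thm}[{Skoda \cite[Thm.\,1]{Skoda}}]\label{Skoda}
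Let $F=(F_1,\dots,F_r)$ be holomorphic on a bounded pseudoconvex domain $\Omega\subset\BC^\nu$, with $\Theta^{-1}\le|F|\le\Theta$. Then $1=\sum u_jF_j$ for holomorphic functions $u_j$ with $\int_\Omega|u_j|^2\le2\,\Theta^{8\nu+2}\operatorname{vol}(\Omega)$.
\end{Thm}

\begin{Thm}[{Fefferman-Shvartsman \cite[Thm.\,1.1]{FS}}]\label{FS}
Assign to each point of a metric space a nonempty compact convex subset of $\BR^\nu$. If on every set of at most $2^\nu$ points there is a selection with Lipschitz constant $\le C$, there is a global selection with Lipschitz constant $\le\gamma(\nu)C$.
\end{Thm}

For a real polynomial $P$ of degree $\le d$ on $\BR^m$, let $[P]$ be the largest modulus of a nonconstant coefficient. By Stein-Wainger \cite[Props.\,2.1, 2.2]{SW} and a partition of unity,
\begin{equation}\label{vdC}
\Bigl|\int e^{iP(s)}a(s)\,ds\Bigr|\ \le\ C_d\,[P]^{-1/d}\,\sup_s\,(1+|s|)^{m+2}\bigl(|a|+|\nabla a|\bigr),
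\end{equation}
and if some coefficient of $P$ has modulus $\ge1$, then
\begin{equation}\label{sub}
\operatorname{vol}\{|s|\le1\mid |P(s)|\le\tau\}\ \le\ C_d\,\tau^{1/d}.
\end{equation}

\emph{Definable} will mean definable in the o-minimal structure $\BR_{\rm an}$, that is, globally subanalytic. We use the following facts.
\begin{enumerate}
\item[(D1)] Analytic cell decomposition, monotonicity and definable choice hold, with the number of pieces bounded in definable families \cite{DM}.
\item[(D2)] Definable functions of one variable grow at most polynomially, and the {\L}ojasiewicz inequality holds \cite{DM}.
\item[(D3)] The Hahn field $\BK:=\BR((\varpi^\BQ))$, with $\varpi>0$ infinitesimal, is an elementary extension of $\BR_{\rm an}$. Analytic functions are evaluated on it by their Taylor series \cite{DMM}.
\item[(D4)] In a definable family of sets $G$ of dimension $\le2$ in a fixed cube, each $G$ is covered by $C(r^{-1}+\operatorname{area}(G)\,r^{-2})$ balls of radius $r$, for any $0<r\le1$. This is Vitushkin's inequality \cite[Ch.\,3]{YC}, the variations of order $0$ and $1$ being bounded by (D1).
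\end{enumerate}

\section{Division and the weighted case}\label{Div}

Fix an ideal $I=(f_1,\dots,f_r)$ and write $f=(f_1,\dots,f_r)$.

\begin{Prop}\label{division}
There is a constant $b_0(I)$ with the following property. Let $\alpha\ge0$, $b:=b_0(I)(1+\alpha)$, $0<\delta\le1$ and $C_0,N\ge1$. If $R$ is large and $h$ is a polynomial with
$$\deg h\le R,\qquad\|h\|\le C_0,\qquad|h|\le C_0R^{-\delta}\ \text{ on }M(I),$$
then $h^N=\sum_jf_jw_j+v$ with $\|w_j\|_\alpha\le CR^b$ and $\|v\|_\alpha\le CR^{b-\delta N}$. Here $C$ is independent of $R$ and $h$.
\end{Prop}

\begin{proof}
By (D2) there is $L\ge1$ with $\min\{1,\dist(z,M(I))\}^L\le C|f(z)|$ on $\BB^n$. Let $\Delta$ be the open polydisc of radius $1+\rho$, where $\rho:=R^{-2L-1}$. On $\Delta$ we have $|h|\le C$ and $|\nabla h|\le CR$. Take $z\in\Delta$ and the nearest point $z'\in\BB^n$. If $\dist(z',M(I))\le R^{-2}$, then $|h(z)|\le\tau/2$, where $\tau:=C_1R^{-\delta}$ for a suitable $C_1$. Otherwise $|f(z)|\ge R^{-2L}/C$.

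Thus, with a new variable $Y$, Theorem \ref{Skoda} applies to $(f,\,1-Yh/\tau)$ on $\Delta\times\{|Y|<1\}$ with $\Theta=CR^{2L}$. Write the resulting identity as
$$1\ =\ \sum_jf_j\sum_{l\ge0}u_{j,l}\,(Y/\tau)^l\ +\ (1-Yh/\tau)\sum_{l\ge0}v_l\,(Y/\tau)^l.$$
Monomials are orthogonal in $L^2$. So the coefficient of $X^k$ in $u_{j,l}$ or $v_l$ is at most
$$C_l\,\tau^l\,\Theta^{4n+5}(1+|k|)^{n/2}(1+\rho)^{-|k|}.$$
Summation gives $\|u_{j,l}\|_\alpha,\|v_l\|_\alpha\le C_l\,\tau^l\,\Theta^{4n+5}\rho^{-\alpha-3n/2}$. Comparing powers of $Y$ gives
$$h^N\ =\ \sum_jf_j\sum_{l=0}^Nh^{N-l}u_{j,l}\ +\ v_N.$$
Since $\|h^{N-l}\|_\alpha\le CR^\alpha$, the estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The inclusion $\Rad(IA_\alpha)\subset I_\alpha(M(I))$ is clear. Let $g\in I_\alpha(M(I))$, put $\delta:=\min\{1,\alpha\}$, and take the least $N$ with $\delta(N-1)\ge2b+1$. Write $g=h+e$, where $h$ is the part of degree $\le R$. Then $\|e\|\le CR^{-\alpha}$, so Proposition \ref{division} applies to $h$. Moreover
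$$\|e^N\|_\alpha\ \le\ N^{1+\alpha}\|e\|_\alpha\|e\|^{N-1}\ \le\ CR^{-b-1}.$$
By the binomial theorem $G:=g^{2N}=h^Nx+e^Ny$ with $x,y$ bounded in $A_\alpha$. Hence for all large $R$,
$$G=\sum_jf_jw_{j,R}+v_R,\qquad\|w_{j,R}\|_\alpha\le CR^b,\qquad\|v_R\|_\alpha\le CR^{-b-1}.$$
Using this for $R$ and $2R$ we find
$$G\,(v_R-v_{2R})\ =\ \sum_jf_j\,(v_Rw_{j,2R}-v_{2R}w_{j,R}),$$
where the coefficients of the $f_j$ have norm $O(1/R)$. Summing over $R=2^lR_0$ shows that $Gv_{R_0}\in IA_\alpha$. Therefore $g^{4N}=G^2\in IA_\alpha$.
\end{proof}

\section{Cells in the torus}\label{Cells}

A \emph{cell} of dimension $m\ge1$ is a connected semialgebraic analytic submanifold $S\subset(\BT\setminus\{-1\})^J$ such that $m$ of the arguments $\theta_j:=\arg z_j$ map $S$ bianalytically onto an open set $U\subset(-\pi,\pi)^m$. We call these arguments $t=(t_1,\dots,t_m)$, call the corresponding $z_j$ the \emph{chart variables}, and identify $S$ with $U$. A \emph{phase} is a function $\Phi=k\cdot\theta+c$ with $k\in\BR^J$ and $c\in\BR$.

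Let $\Gamma$ be the group of all $k\in\BZ^J$ for which $z^k$ is constant on $S$. Let $\kk$ be the distance from $k\in\BR^J$ to its real span $\Gamma_\BR$. Call $k\in\BN^J$ \emph{reduced} if no nonzero $k^*\in\Gamma\cap\BN^J$ satisfies $k^*\le k$ componentwise. Part (a) of the next lemma is classical (compare Ax \cite{Ax}).

\begin{Lem}\label{lattice}
(a) A phase is constant if and only if $k\in\Gamma_\BR$.

(b) All reduced $k$ satisfy $|k|\le C(1+\kk)$.
\end{Lem}

\begin{proof}
If $k\cdot\theta$ is constant, then $\sum k_j\,dz_j/z_j$ vanishes on the Zariski closure of $S$. Taking residues gives $\sum k_j\operatorname{ord}_D(z_j)=0$ for all prime divisors $D$ on a smooth projective model. These equations have integer coefficients, and their integer solutions lie in $\Gamma$. This proves (a).

If (b) fails, there are reduced $k$ with $|k|\to\infty$ and $k/|k|\to v\in\Gamma_\BR$. Since $v\ge0$ and $\Gamma_\BR$ is rational, some nonzero $k^*\in\Gamma\cap\BN^J$ has support within that of $v$. Then eventually $k^*\le k$, a contradiction.
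\end{proof}

{\bf Conventions.}
A semialgebraic subset of $\BT^m$ of dimension $<m$ lies in the zero set of a nonzero polynomial. So we can fix a nonzero polynomial $q$ in the chart variables, with $\|q\|\le1$, which vanishes on $\partial U$. We will \emph{enlarge} $q$ finitely often, replacing it by a multiple with the same properties. Put $U_q:=\{t\in U\mid q\ne0\}$ and $\kappa:=1/|q|$. For a parameter $0<\epsilon\le1$ we write
$$x\lesssim y\ \text{ if }\ |x|\le C\kappa^Cy,\qquad\qquad x\approx y\ \text{ if }\ x-y\lesssim\epsilon^\delta.$$
Here $\kappa$ is evaluated at the point of $U_q$ under consideration, and $C,\delta>0$ are independent of that point, of $\epsilon$, and of the phase.

The sets $\{\kappa\le x\}$ are compact. So by (D2) every fixed locally bounded definable function on $U_q$ is $\lesssim1$. Every point of $U_q$ is the center of a ball in $U_q$ of radius $\gtrsim1$ on which $\kappa$ varies by at most a factor $2$, and we only use such balls. For quantities that are $\lesssim1$, the relation $\approx$ is automatic unless $\epsilon\le(C\kappa^C)^{-1}$. In proving it we may therefore assume this for any fixed $C$, and we then say that $\epsilon$ is \emph{small}. A Schwartz function is \emph{tame} if each of its seminorms is $\lesssim1$.

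By Lemma \ref{lattice} (a) there is $d_0\ge2$ such that, at some point, the derivatives of $\Phi$ of orders $1,\dots,d_0$ all vanish only for $k\in\Gamma_\BR$. These derivatives are semialgebraic on $S$. After enlarging $q$ the same thus holds on all of $U_q$, and
\begin{equation}\label{type}
\kk\ \lesssim\max_{1\le|\gamma|\le d_0}|\partial^\gamma\Phi|,\qquad\quad\partial^\gamma\Phi\lesssim\kk\ \text{ for each fixed }\gamma\ne0.
\end{equation}

\begin{Lem}\label{area}
If $\kk>0$, the subset of a ball where $|\nabla\Phi|\le\tau\kk$ has volume $\lesssim\tau^{1/d_0^2}$.
\end{Lem}

\begin{proof}
We may assume that $\rho:=\tau^{1/d_0}$ is less than the radius. Cover by balls of radius $\rho$ and rescale each to the unit ball. By (\ref{type}), some $\partial_i\Phi/\kk$ becomes a polynomial of degree $<d_0$ with a coefficient of size $\gtrsim\rho^{d_0-1}$, plus an error $\lesssim\rho^{d_0}$. Now apply (\ref{sub}).
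\end{proof}

A \emph{symbol} on $S$ is a form $Q(t,\eta)$ in $\eta\in\BR^m$ of positive degree, positive for $\eta\ne0$, whose coefficients are analytic and definable on $U$. Fix once and for all $\chi\in C_c^\infty(\BR)$ with $\chi=1$ near $0$. Given a symbol, define $\mu$, $K$ and the smoothing operator $T=T_\epsilon$ by
$$\int e^{i\eta\cdot s}K(t,s)\,ds\ =\ \mu(t,\eta)\ :=\ \chi(Q(t,\eta)),\qquad TF(t)\ :=\ \int F(t+\epsilon s)K(t,s)\,ds,$$
where $F$ is extended by zero outside $U$. The function $K(t,\cdot)$ and each of its $t$-derivatives is tame, and $\int K(t,s)\,ds=1$.

Fix $d\ge2d_0+1$. Let $P_t(s)$ be the Taylor polynomial of degree $d$ of $\Phi(t+\epsilon s)-\Phi(t)$.

\begin{Lem}\label{osc}
(a) Let $P,P'$ be real polynomials of degree $\le d$ without constant terms, such that $[P-P']\lesssim\epsilon(1+[P])$. Then $\int e^{iP}a\approx\int e^{iP'}a$ for tame $a$.

(b) We have $Te^{i\Phi}(t)\approx e^{i\Phi(t)}\int e^{iP_t(s)}K(t,s)\,ds$. If $\kk\ge\epsilon^{-d}$, both sides are $\approx0$.
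\end{Lem}

\begin{proof}
(a) If $[P]\le\epsilon^{-1/2}$, the difference is $\lesssim\epsilon^{1/2}$. Otherwise both integrals are $\approx0$ by (\ref{vdC}).

(b) The region where $t+\epsilon s$ leaves a ball around $t$ contributes $\lesssim\epsilon$. If $\kk\le\epsilon^{-d}$, the Taylor remainder is $\lesssim\epsilon|s|^{d+1}$, and we are done. Otherwise $[P_t]\gtrsim\epsilon^{-1}$, so the right side is $\approx0$. For the left side put $\rho:=\kk^{-1/(d_0+1/2)}\le\epsilon^2$. On a ball of radius $\rho$, rescaled to the unit ball, $\Phi$ is within $\lesssim\rho^{1/2}$ of a polynomial $P$ of degree $\le d_0$ with $[P]\gtrsim\rho^{-1/2}$. So by (\ref{vdC}) the mollification of $e^{i\Phi}$ at scale $\rho$ is $\approx0$ near $t$. Replacing $e^{i\Phi}$ by this mollification changes $Te^{i\Phi}(t)$ by $\lesssim\rho/\epsilon\le\epsilon$.
\end{proof}

\begin{Lem}\label{proj}
Let $\pi\colon S\to S'$ be a coordinate projection between cells which is a submersion. Suppose that their symbols satisfy $Q'(\pi(t),\eta')=Q(t,\pi^*\eta')$. Then, after enlarging $q$, we have $T(e^{i\Phi}\circ\pi)\approx(T'e^{i\Phi})\circ\pi$ for all phases $\Phi$ on $S'$.
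\end{Lem}

\begin{proof}
Let $q$ vanish wherever $q'\circ\pi$ does, and use the same $d$ on both cells. The two Taylor polynomials satisfy
$$[P_t-P'_{\pi(t)}\circ d\pi]\ \lesssim\ \epsilon\,[P'_{\pi(t)}]\ \lesssim\ \epsilon\,[P'_{\pi(t)}\circ d\pi].$$
The pushforward of $K(t,\cdot)$ under $d\pi$ is $K'(\pi(t),\cdot)$. Now apply Lemma \ref{osc}.
\end{proof}

\section{Approximate translations}\label{Trans}

The derivative of a phase is usually not a phase. The next result provides a substitute. Let $w$ run through the words of length $|w|\le d$ in the letters $1,\dots,m$. Let $\xi_1,\dots,\xi_m$ denote the columns of a matrix $\xi$.

\begin{Prop}\label{trans}
After enlarging $q$, every $t_0\in U_q$ is the center of a ball $B$ of radius $\gtrsim1$ with the following property. For every phase $\Phi$ and every $\epsilon$ there are phases $\Phi_w=k_w\cdot\theta+c_w$ with $\Phi_\emptyset=\Phi$ and $k_{w,j}\lesssim|k_j|$ for all $j$, and a map
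$$(\xi,\beta)\colon\ \Omega:=\{(t,\epsilon\Phi(t))\mid t\in B,\ |\epsilon\Phi(t)|\le1\}\ \longrightarrow\ \BR^{m\times m}\times\BR^m$$
with Lipschitz constant $\lesssim1$, such that at each point of $\Omega$:
\begin{enumerate}
\item[(a)] $\|\xi-\mathrm{id}\|\le\frac12$ and $\beta\lesssim1$;
\item[(b)] $\epsilon\Phi_i+\epsilon\,\xi_i\cdot\nabla\Phi=\beta_i$ for $1\le i\le m$;
\item[(c)] $\partial^\gamma\Phi_{iw}+\xi_i\cdot\nabla\partial^\gamma\Phi_w\lesssim|\partial^\gamma\Phi_w|$ for $1\le i\le m$ and $|w|+|\gamma|<d$.
\end{enumerate}
\end{Prop}

\begin{proof}
Call $t_0\in U$ \emph{$C$-good} if the ball of radius $1/C$ around it lies in $U$ and has the stated property with all implied constants equal to $C$, except that we only ask for the existence of $(\xi,\beta)$ on each set of at most $2^{m^2+m}$ points of $\Omega$. The $\Phi_w$ must not depend on that set. This is a definable condition on $(t_0,C)$. At each point, (a)--(c) describe a compact convex set. By Theorem \ref{FS} it thus suffices to show that every $t_0\in U_q$ is $C$-good for some $C\lesssim1$.

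The functions $x_j:=\tan(\theta_j/2)$ are algebraic over $\BF(x)$, where $\BF\subset\BR$ is a countable field and $x$ is the tuple of the $m$ functions $\tan(t_i/2)$. Hence all $\partial^\gamma\theta_j$ with $\gamma\ne0$ are algebraic over $\BF(x)$ too. We claim that $t_0$ is $C$-good for some $C$ whenever the entries of $x(t_0)$ are algebraically independent over $\BF$.

For such $t_0$ choose derivations $D_1,\dots,D_m$ of $\BR$ over $\BF$ with $D_i(x(t_0))=\partial_ix(t_0)$. Differentiating minimal polynomials shows that
\begin{equation}\label{coef}
D_i\bigl(\partial^\gamma\theta_j(t_0)\bigr)\ =\ \partial_i\partial^\gamma\theta_j(t_0)\qquad\text{for all }\gamma\ne0.
\end{equation}
Extend $D_i$ coefficientwise to a derivation of the Hahn field $\BK$. It does not lower valuations, so
\begin{equation}\label{bounded}
|D_ia|\le\varpi^{-1}|a|\quad\text{for all }a\in\BK,
\end{equation}
and the same holds for any composite of the $D_i$. By (D3) it is enough to show that $t_0$ is $C$-good over $\BK$ for $C=\varpi^{-2}$.

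Given $\Phi$ and $\epsilon$ over $\BK$, write $\Phi_w=k_w\cdot(\theta-\theta(t_0))+c'_w$ and define recursively
$$k_{iw}:=D_ik_w,\qquad c'_{iw}:=D_ic'_w-k_w\cdot\partial_i\theta(t_0).$$
Any point of the ball is $t=t_0+u$ with $u$ infinitesimal. At this point put
$$\xi_i:=e_i+D_iu,\qquad\beta_i:=\epsilon\,D_i(\Phi(t)),$$
where $e_i$ is the $i$-th unit vector. Applying $D_i$ to the Taylor series at $t_0$ and using (\ref{coef}) gives, for all $\gamma$,
$$D_i\bigl(\partial^\gamma\Phi_w(t)\bigr)\ =\ \partial^\gamma\Phi_{iw}(t)+\xi_i\cdot\nabla\partial^\gamma\Phi_w(t).$$
This yields (b). Together with (\ref{bounded}) it yields (c). Condition (a) holds because $D_iu$ is infinitesimal and $|\epsilon\Phi(t)|\le1$. The bound for $k_w$ follows from (\ref{bounded}), and so does the Lipschitz bound, because $D_i$ is additive. This proves the claim.

The set of points that are not $C$-good for any $C$ is definable, so it is a finite union of connected analytic manifolds. By the claim it is covered by the zero sets of countably many nonzero polynomials in the chart variables. By Baire's theorem and analytic continuation, each of the manifolds lies in one of these zero sets. So we can enlarge $q$ to vanish on all of them. Finally, all points near a $C$-good point are $2C$-good. The infimum of the admissible $C$ is therefore a locally bounded definable function on $U_q$, hence $\lesssim1$.
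\end{proof}

\section{Smoothing on curves and surfaces}\label{Smooth}

In this section $S$ is a cell of dimension $m\le2$ with a symbol, and $k\in\BN^J$ satisfies
\begin{equation}\label{large}
k_j\ge\epsilon^{-1/4}\quad\text{for all }j\in J.
\end{equation}

\begin{Prop}\label{local}
For every $t_0\in U_q$ there is a complex measure $\lambda$ of total variation $\lesssim1$ on the box $\{k'\in\BR^J\mid|k'_j-k_j|\le k_j/4\text{ for all }j\}$ such that
$$Te^{ik\cdot\theta}\ \approx\ \int e^{ik'\cdot\theta}\,d\lambda(k')$$
on a ball of radius $\gtrsim1$ around $t_0$.
\end{Prop}

\begin{proof}
We may assume that $\epsilon$ is small, since otherwise $\lambda=0$ will do. Let $B$ be the ball of Proposition \ref{trans}. Let $1\le b\lesssim1$ be an upper bound for $|\beta|$ there, and for $|\eta|$ on the support of $\mu(t,\cdot)$ for $t\in B$. Put
$$\Phi:=k\cdot\theta,\qquad y:=\epsilon\Phi,\qquad W:=(\epsilon^{|\gamma|}\partial^\gamma\Phi)_{1\le|\gamma|\le d},\qquad\Lambda:=2+\epsilon\kk.$$
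Thus $|W(t)|$ is comparable to $[P_t]$. Call $\Phi$ \emph{shallow} if $\Lambda\le\epsilon^{-1/20}$.

\medskip\noindent
{\bf Step 1: The stationary set.}
Put $\sigma:=1/(80d_0^2)$. Let $\Sigma$ be the set of all $t\in B$ at which
\begin{itemize}
\item $|W|\le\epsilon^{-\sigma}$, and
\item $|\partial_vy|\le8b$ for every unit vector $v$ with $|\partial_vW|\le\epsilon^{-1/2}$.
\end{itemize}
These sets lie in one definable family. They have the following three properties.

(i) \emph{If $t\in B\setminus\Sigma$ and $a$ is tame with Fourier transform supported in $|\eta|\le7b$, then $\int e^{iP_t}a\approx0$.}

If $|W|>\epsilon^{-\sigma}$, this is (\ref{vdC}). Otherwise there is $v$ with $|\partial_vy|>8b$ such that all nonconstant coefficients of $\partial_vP_t$ are $O(\epsilon^{1/2})$. For $s'\perp v$ we then have
$$P_t(s'+xv)\ =\ P_t(s')+x\,\partial_vy(t)+O\bigl(\epsilon^{1/2}(1+|s'|+|x|)^d\bigr).$$
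Without the error term, the integral over $x$ vanishes by the support condition.

(ii) \emph{The set $y(\Sigma)$ is covered by $\lesssim1$ unit intervals.}

By (D1) it has boundedly many components, and $y$ has a definable section $y(\Sigma)\to\Sigma$. This section consists of boundedly many points and $C^1$ arcs, along which all components of $t$ and $W$ are monotone. The arcs have total length $O(1)$, and the variation of $W$ along them is $O(\epsilon^{-\sigma})$. Let $v$ be their unit tangent. The part where $|\partial_vW|>\epsilon^{-1/2}$ has length $O(\epsilon^{1/2-\sigma})$, and there $|\partial_vy|\le\epsilon^{-\sigma}$. Elsewhere $|\partial_vy|\le8b$. So $y(\Sigma)$ has measure $\lesssim1$.

(iii) \emph{The graph of $y$ over $\Sigma$ has area $\lesssim\Lambda^{-c}$, where $c:=1/(2d_0^2)$.}

This is trivial if $m=1$. If $\Phi$ is shallow, then $\nabla W\lesssim\Lambda$, so $|\nabla W|\le\epsilon^{-1/2}$ and $|\nabla y|\le8b$ on $\Sigma$. Otherwise $|\nabla y|\le\epsilon^{-\sigma}\le\Lambda^{c/2}$ on $\Sigma$. In both cases $\nabla y\lesssim\Lambda^{c/2}$ on $\Sigma$. By Lemma \ref{area} the area is $\lesssim\Lambda^{c/2}\Lambda^{-2c(1-c/2)}\le\Lambda^{-c}$.

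\medskip\noindent
{\bf Step 2: Localization.}
Choose a smooth $\psi\ge0$ supported in $[-1,1]$ with $\sum_{l\in\BZ}\psi(y-l)=1$. By (i) and Lemma \ref{osc} we have $Te^{i\Phi}\approx0$ outside $\Sigma$. So by (ii) it suffices to represent $\psi(y-l)Te^{i\Phi}$ for each of $\lesssim1$ values of $l$. Subtracting a constant from $\Phi$ leaves $\Sigma$ unchanged, so we may take $l=0$. Put $\omega(t,y):=\phi(t)\psi(y)$, where $\phi$ is a bump function supported in $B$ and equal to $1$ on the concentric ball of half the radius. We will represent $\omega\,Te^{i\Phi}$ on $B$.

\medskip\noindent
{\bf Step 3: Moving the exponent.}
Apply Proposition \ref{trans} to $\Phi$. For $s\in\BR^m$ define the phase
$$\Phi^s\ :=\ \sum_{|w|\le d}\frac{(-\epsilon)^{|w|}}{|w|!}\,s_w\,\Phi_w,\qquad\text{where }s_{i_1\dots i_l}:=s_{i_1}\cdots s_{i_l}.$$
Fix $t\in B$ with $|y(t)|\le1$, and let $(\xi,\beta)$ be the value there. Induction on $l$, using \ref{trans} (c), shows for $l+|\gamma|\le d$ that
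$$\partial^\gamma\Phi_{i_1\dots i_l}-(-1)^l\,(\nabla^l\partial^\gamma\Phi)[\xi_{i_1},\dots,\xi_{i_l}]\ \lesssim\ \max_{|\gamma'|<l+|\gamma|}|\partial^{\gamma'}\Phi|.$$
Use this for $l\ge2$, and \ref{trans} (b) for $l=1$. Since $|\epsilon\Phi(t)|\le1$, we obtain
\begin{equation}\label{moved}
\Phi^s(t)\ =\ \Phi(t)+P_t(\xi s)-\beta\cdot s+E(s),\qquad E(0)=0,\quad[E]\lesssim\epsilon(1+|W|).
\end{equation}
Let $\Pi$ be the convex set of pairs $p'=(\xi',\beta')$ with $\|\xi'-\mathrm{id}\|\le\frac12$ and $|\beta'|\le b$. For $p'\in\Pi$ put
$$a(s,t,p'):=e^{i\beta'\cdot s}K(t,\xi's)\,|\det\xi'|,\qquad H(t,p'):=\int e^{i\Phi^s(t)}a(s,t,p')\,ds.$$
By (\ref{moved}), Lemma \ref{osc} (a) and the substitution $s\mapsto\xi^{-1}s$, we have $H(t,p')\approx e^{i\Phi(t)}\int e^{iP_t}\tilde a$ for a tame function $\tilde a$ satisfying
$$\int e^{i\eta\cdot s}\tilde a(s)\,ds\ =\ \mu\bigl(t,\ (\xi')^{-T}(\xi^T\eta+\beta'-\beta)\bigr).$$
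This vanishes for $|\eta|>7b$, and it equals $\mu(t,\eta)$ if $p'=(\xi,\beta)$. Therefore
\begin{equation}\label{H}
H(t,(\xi,\beta))\approx Te^{i\Phi}(t),\qquad\quad H(t,p')\approx0\ \text{ for all }p'\in\Pi\text{ if }t\notin\Sigma.
\end{equation}

\medskip\noindent
{\bf Step 4: Summation over scales.}
Extend $(\xi,\beta)$ to a map $p\colon\BR^{m+1}\to\Pi$ with Lipschitz constant $\lesssim1$, and let $p_j$ be its mollification at scale $2^{-j}$. Put
$$a_j(s;t,y):=\omega(t,y)\,a(s,t,p_j(t,y)),\qquad H_j(t):=\int e^{i\Phi^s(t)}a_j(s;t,y(t))\,ds.$$
Choose $\ell$ such that $2^\ell$ is within a factor $2$ of $\min\{\Lambda^2,\epsilon^{-1/10}\}$.

Let $G$ be the part of the graph in (iii) where $|y|\le1$. By (D4) it is covered by
$$N_j\ \lesssim\ 2^j+\Lambda^{-c}\,4^j$$
balls of radius $2^{-j}$. Choose a cutoff $0\le\omega_j\le1$ which is $1$ on $G$, is supported within distance $2^{-j}$ of $G$, and has derivatives $\partial^\nu\omega_j=O(2^{j|\nu|})$. Put $b_0:=a_0$ and $b_j:=\omega_j(a_j-a_{j-1})$. By (\ref{H}) we have $H_j\approx0$ outside $\Sigma$. Since $\ell=O(\log(1/\epsilon))$, it follows that
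$$H_\ell(t)\ \approx\ \sum_{j=0}^\ell\int e^{i\Phi^s(t)}\,b_j(s;t,y(t))\,ds.$$

As a function of $(t,y)$, each $b_j$ is supported in a set of volume $O((1+N_j)2^{-j(m+1)})$. It satisfies $\partial^\nu b_j\lesssim2^{-j}2^{j|\nu|}(1+|s|)^{-4}$ for $|\nu|\le3$. By Cauchy-Schwarz and Plancherel, its Fourier transform in $(t,y)$ satisfies
$$\int(1+2^{-j}|\zeta|)\,|\hat b_j(s;\zeta)|\,d\zeta\ \lesssim\ 2^{-j}(1+N_j)^{1/2}(1+|s|)^{-4}.$$
Since also $\ell=O(\log\Lambda)$, we have
\begin{equation}\label{sum}
\sum_{j=0}^\ell2^{-j}(1+N_j)^{1/2}\ \lesssim\ \sum_{j=0}^\ell\bigl(2^{-j/2}+\Lambda^{-c/2}\bigr)\ \lesssim\ 1.
\end{equation}
Thus Fourier inversion writes $H_\ell$, up to $\approx$, as an integral of total mass $\lesssim1$ of the functions $e^{i\Phi^s}e^{i\zeta\cdot(t,y)}$. Discarding the regions $|s|>\epsilon^{-1/2}$ and $|\zeta|>\epsilon^{-1/5}$ causes an error $\approx0$. Each remaining function is a unimodular constant times $e^{ik'\cdot\theta}$, where
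$$k'_j-k_j\ \lesssim\ \epsilon^{1/2}k_j+\epsilon^{-1/5}\qquad\text{for all }j\in J.$$
By (\ref{large}) and the smallness of $\epsilon$, this $k'$ lies in the required box.

\medskip\noindent
{\bf Step 5: The remainder.}
If $\Phi$ is not shallow, then $p_\ell-p\lesssim\epsilon^{1/10}$. So $\omega\,Te^{i\Phi}\approx H_\ell$ by (\ref{H}), and we are done.

If $\Phi$ is shallow, the terms of degree $\ge2$ in $s$ of $P_t$ and of $\Phi^s$ have coefficients $\lesssim\epsilon\Lambda\approx0$. Write $V:=(\epsilon\Phi_i)_{i=1}^m$ and $(\tilde\xi,\tilde\beta):=p_\ell(t,y(t))$. Then $\omega\,Te^{i\Phi}-H_\ell\approx e^{i\Phi}F$, where
$$F\ :=\ \omega(t,y)\cdot\Bigl(\mu(t,\nabla y)-\mu\bigl(t,\tilde\xi^{-T}(\tilde\beta-V)\bigr)\Bigr).$$
By \ref{trans} (b) we have $\nabla y=\xi^{-T}(\beta-V)$. Hence $F\lesssim2^{-\ell}\lesssim\Lambda^{-2}$, and $\nabla y\lesssim1$ on the support of $F$.

On that support, the first and second derivatives of $\nabla y$ and $V$ are $\lesssim\Lambda$, by (\ref{type}) and \ref{trans} (c). Those of $(\tilde\xi,\tilde\beta)$ are $\lesssim1$ and $\lesssim2^\ell+\Lambda$, respectively. Thus $\nabla^2F\lesssim\Lambda^2$. As $m\le2$, Cauchy-Schwarz gives
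$$\int_{|\zeta|\le\Lambda^2}|\hat F|\ \lesssim\ 1,\qquad\quad\int_{|\zeta|\ge\rho}|\hat F|\ \lesssim\ \Lambda^2/\rho\quad\text{for }\rho\ge1.$$
So $\|\hat F\|_1\lesssim1$, and the part with $|\zeta|>\epsilon^{-1/5}$ is $\approx0$. This represents $e^{i\Phi}F$ as required.
\end{proof}

\begin{Prop}\label{global}
There are a nonzero polynomial $q^*$ in the chart variables and constants $C,\delta>0$ with the following property. For all $\epsilon$ and all $k$ satisfying (\ref{large}), there is a polynomial $F$ with
$$\|F\|\le C,\qquad\deg F\le2|k|,\qquad|F-q^*\,Tz^k|\le C\epsilon^\delta\ \text{ on }S.$$
\end{Prop}

\begin{proof}
We may assume $\epsilon^{-1/4}\ge2$. Take a Whitney partition of unity $(\phi_\nu)$ on $U_q$ subordinate to balls as in Proposition \ref{local}, with measures $\lambda_\nu$. Let $\kappa_\nu$ be the value of $\kappa$ at the center. We can arrange that $\|\phi_\nu\|_{C^2}\le C\kappa_\nu^C$, and that at most $Cx^C$ indices have $\kappa_\nu\le x$. Put $q^*:=q^L$. For $L$ large we then have, uniformly on $S$,
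$$q^*\,Tz^k\ =\ \sum_\nu\int q^L\phi_\nu\,e^{ik'\cdot\theta}\,d\lambda_\nu(k')\ +\ O(\epsilon^\delta).$$
Split $k'$ into its integer part $\lfloor k'\rfloor$ and fractional part $\{k'\}$. The function $q^L\phi_\nu e^{i\{k'\}\cdot\theta}$ on $\BT^m$ has $C^2$-norm $\le C_L\kappa_\nu^{C-L}$, with $C$ independent of $L$. Its Fourier coefficients $c_l$ satisfy a bound of the same form for $\sum_l(1+|l|)^{1/2}|c_l|$. Discard those with $|l|>\epsilon^{-1/4}/4$, and multiply the rest of the series by $z^{\lfloor k'\rfloor}$. By (\ref{large}) this gives a polynomial of degree $\le2|k|$. Integrate over $k'$ and sum over $\nu$. For $L$ large the norms have a bounded sum, and the additional errors add up to $O(\epsilon^{1/8})$.
\end{proof}

\section{The unweighted case}\label{Main}

Let $Z\subset\BC^n$ be an irreducible variety of dimension $m\in\{1,2\}$, with prime ideal $\Fp$.

\begin{Lem}\label{pieces}
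There are a polynomial $q_0\notin\Fp$ and finitely many connected semialgebraic analytic manifolds $S\subset M(\Fp)$ of dimension $m$, called \emph{pieces}, such that:
\begin{enumerate}
\item[(a)] For any polynomial $h$, the supremum of $|q_0h|$ on $M(\Fp)$ equals its supremum on the union of the pieces.
\item[(b)] On a piece $S$, each nonconstant coordinate either has modulus $<1$ throughout or takes values in $\BT\setminus\{-1\}$. Let $J$ be the set of indices of the second kind.
\item[(c)] For $\emptyset\ne J'\subset J$, the projection to $\BT^{J'}$ is a submersion of $S$ onto a cell $S_{J'}$. It is bijective if $\dim S_{J'}=m$, which is the case for $J'=J$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Z^0\subset Z$ be the dense Zariski open set where $Z$ is smooth and all coordinate projections have their generic rank. For each set $J_0$ of $m$ indices whose projection has rank $m$, consider
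$$Z_{J_0}\ :=\ \{z\in Z^0\cap\BB^n\mid|z_j|=1\text{ for all }j\in J_0\}.$$
It has finite fibers over $\BT^{J_0}$. By semialgebraic cell decomposition, applied to it and to its finitely many projections, it is the union of finitely many pieces satisfying (b) and (c) and a remainder of dimension $<m$. The remainder lies in the zero set of a nonzero polynomial in the variables from $J_0$. So we can choose $q_0\notin\Fp$ vanishing on $Z\setminus Z^0$ and on all the remainders.

For (a) assume that the maximum of $|q_0h|$ on $M(\Fp)$ is positive. Among the points attaining it, choose $z$ with $\sum|z_j|^2$ maximal. Then $z\in Z^0$. Consider the projection to the coordinates with $|z_j|=1$. If it had rank $<m$, its fiber through $z$ would be a complex manifold of positive dimension, contained in $M(\Fp)$ near $z$. By the maximum principle $q_0h$ would be constant on it near $z$. Then $\sum|z_j|^2$ would have a local maximum on this manifold, which is impossible. So $z$ lies in some $Z_{J_0}$, and hence in a piece.
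\end{proof}

\begin{Prop}\label{approx}
For each piece $S$ there are $q_S\notin\Fp$ and $C,\delta>0$ with the following property. For every $g\in A$ vanishing on $S$ there are polynomials $h_\epsilon$ of degree $\le C\epsilon^{-C}$ such that
$$h_\epsilon\to q_Sg\ \text{ in }A\text{ for }\epsilon\to0,\qquad\quad|h_\epsilon|\le C\|g\|\,\epsilon^\delta\ \text{ on }S.$$
\end{Prop}

\begin{proof}
Identify $S$ with the cell $S_J$. We first choose a symbol compatible with all the projections. For $m=1$ take $Q=\eta^2$. For $m=2$ choose a maximal set $J_1\subset J$ of indices whose differentials $d\theta_j$ are pairwise non-proportional. Then $|J_1|\ge2$, and by \ref{pieces} (c) the non-proportionality holds at every point. Put
\begin{equation}\label{symbol}
Q(t,\eta)\ :=\ \sum_{j\in J_1}\ \prod_{j'\in J_1\setminus\{j\}}\Bigl(\frac{\eta\wedge d\theta_{j'}}{d\theta_j\wedge d\theta_{j'}}\Bigr)^2.
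\end{equation}
This is positive for $\eta\ne0$, and $Q(t,x\,d\theta_j)=x^{2|J_1|-2}$ for all $j\in J_1$.

Every $S_{J'}$ then has a symbol as in Lemma \ref{proj}. If $\dim S_{J'}=m$, we transport $Q$. Otherwise there is $j\in J_1$ with $\dim S_{J'\cup\{j\}}=1$. The map $S_{J'\cup\{j\}}\to S_{J'}$ is a surjective local diffeomorphism of intervals, hence bijective. So $\theta_j$ is a coordinate on $S_{J'}$, and we take the symbol $x\,d\theta_j\mapsto x^{2|J_1|-2}$.

Let $q^*_{J'}$ be the polynomial from Proposition \ref{global} for $S_{J'}$. Put $q_S:=q^L\prod_{J'}q^*_{J'}$, where $q$ has been enlarged as in Lemma \ref{proj} and $L$ is large. Then $q_S\notin\Fp$, and multiplication by $q_S$ turns each relation $\approx$ below into a bound $O(\epsilon^\delta)$ on all of $S$. For every $k\in\BN^n$ we construct a polynomial $F_k$ with
\begin{equation}\label{Fk}
\|F_k\|\le C,\qquad\deg F_k\le C\epsilon^{-C},\qquad|F_k-q_S\,Tz^k|\le C\epsilon^\delta\ \text{ on }S.
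\end{equation}

Call an exponent $k_j$ \emph{large} if $k_j\ge\epsilon^{-1/4}$. If no exponent is large, then $\nabla z^k\lesssim\epsilon^{-1/4}$. So $Tz^k\approx z^k$, and we take $F_k:=q_SX^k$.

Otherwise we first modify the monomial without changing its values on $S$. We replace constant coordinates by their values, and we subtract elements of $\Gamma\cap\BN^J$ until $(k_j)_{j\in J}$ is reduced. This introduces only a constant factor of modulus $\le1$, which we suppress.

If now a coordinate of modulus $<1$ has a large exponent, then $Tz^k\approx0$, because $(1-|z_j|)^{-1}\lesssim1$. We take $F_k:=0$.

If not, write $k=k'+k''$, where $k'$ consists of the large exponents and has support $J'\subset J$. The same gradient estimate as before gives $Tz^k\approx z^{k''}Tz^{k'}$. There are three cases.
\begin{itemize}
\item If $J'=\emptyset$, take $F_k:=q_SX^k$.
\item If $\langle k'\rangle\ge\epsilon^{-d}$, take $F_k:=0$, by Lemma \ref{osc} (b).
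\item In the remaining case $|k'|\le C\epsilon^{-d}$ by Lemma \ref{lattice} (b), since $k'$ is reduced. Let $F$ be the polynomial from Proposition \ref{global} for $S_{J'}$ and $k'$. By Lemma \ref{proj} we can take $F_k:=(q_S/q^*_{J'})\,X^{k''}F$.
\end{itemize}
This establishes (\ref{Fk}).

For $g=\sum a_kX^k$ put $h_\epsilon:=\sum a_kF_k$. This is a polynomial of degree $\le C\epsilon^{-C}$, and
$$\|h_\epsilon-q_Sg\|\ \le\ C\sum_{|k|\ge\epsilon^{-1/4}}|a_k|\ \longrightarrow\ 0.$$
Since $g$ vanishes on $S$, we have $Tg=0$. So (\ref{Fk}) gives the bound on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The inclusion $\Rad(\overline{IA})\subset I_0(M(I))$ holds because evaluation at points of $\BB^n$ is continuous. For the converse let $I'$ be the ideal of polynomials vanishing on $M(I)$. Then $M(I')=M(I)$, and by Theorem \ref{T1} some power of $I'$ lies in $IA$. So we may replace $I$ by $I'$, and assume that its variety has dimension $m\le2$.

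We use induction on $m$, the unit ideal being trivial. Since $I$ contains a product of primes containing $I$, we may assume that $I=\Fp$ is prime. If $m=0$, then $\Fp$ is the ideal of a point. If this point lies in $\BB^n$, the assertion follows from the density of polynomials. Otherwise some $X_j-z_j\in\Fp$ is invertible in $A$.

Let $m\ge1$ and $g\in I_0(M(\Fp))$. Let $r\ge0$ be the number of pieces, and put $\tilde q:=q_0\prod_Sq_S\notin\Fp$. Multiply $q_0$ by the polynomials from Proposition \ref{approx} for all pieces. The product has degree $\le C\epsilon^{-C}$ and converges to $\tilde qg^r$ in $A$. It is $O(\epsilon^\delta)$ on every piece, and hence on $M(\Fp)$ by Lemma \ref{pieces} (a). The exponents here do not depend on $g$. Proposition \ref{division} with $\alpha=0$ therefore gives an $N$, independent of $g$, such that
$$\tilde q^Ng^{rN}\ \in\ \overline{\Fp A}.$$
The variety of $\Fp+(\tilde q^N)$ has dimension $<m$. By induction $g^{N'}$ lies in the closure of $\Fp A+\tilde q^NA$, for some $N'$ independent of $g$. Multiplying by $g^{rN}$ yields $g^{rN+N'}\in\overline{\Fp A}$.
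\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $I\subset\BC[X_1,\dots,X_{2n}]$ be the vanishing ideal of $E':=\{(z,\bar z)\mid z\in E\}$. Its variety has dimension $\le2$. Since $I$ contains all $X_jX_{n+j}-1$ and the equations of $E$, we have $M(I)=E'$. Substituting $(z,\bar z)$ maps $A$ continuously onto $A(\BT^n)$. By Theorem \ref{T2} for the ideal $I^{n+1}$, a fixed power of $g$ is thus a limit of trigonometric polynomials vanishing to order $n+1$ on $E$. Each of these is a $C^n$-limit of smooth functions vanishing near $E$, and the $C^n$-norm dominates the norm of $A(\BT^n)$.
\end{proof}

\section{Examples}\label{Exs}

\begin{Ex}\label{E1}
Let $n=1$ and $I=(1-X)$. For any $\beta>\alpha>0$ the function $g=(1-X)^\beta$ lies in $I_\alpha(M(I))$, and $g^N/(1-X)$ is bounded only if $N\beta\ge1$. So the exponent in Theorem \ref{T1} must be at least $1/\alpha$.

For $\alpha=0$ take $g=\sum_{j\ge1}j^{-2}(1-X^{2^j})\in I_0(M(I))$. Then $g(1-2^{-l})\ge1/(2l)$ for all $l\ge1$, so no power of $g$ lies in $IA$. Thus the closure in Theorem \ref{T2} cannot be omitted.
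\end{Ex}

\begin{Ex}
The weight in Theorem \ref{T1} cannot be replaced by $e^{\sqrt{|k|}}$, even if one takes the closure and $g$ is a polynomial. Consider $I=(X_1+X_2-2)$, for which $M(I)=\{(1,1)\}$. For this weight all the functionals $g\mapsto\frac{d^j}{dx^j}g(1+x,1-x)|_{x=0}$ extend continuously from $\BC[\UX]$, and they annihilate $I$. Hence no power of $X_1-1$ lies in the closure of $I$.
\end{Ex}

\end{document}
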